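\documentstyle[prl,aps]{revtex}
\begin{document}
\draft

\title{Layer ordering and the CPP resistance of magnetic multilayers:\\
sharp limits on non-local scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetoresistance of a multilayer in the CPP (current perpendicular to the
plane) mode depends on the order of its layers. Bozec {\em et al.} ascribed this
to non-local scattering and fitted it with a phenomenological pair model. We
determine how large an effect non-local scattering can produce. For Boltzmann
spacers of thickness $d$ and mean free path $\ell$, and any number of arbitrary
magnetic layers, the resistance in excess of that of the spacers lies between
$\tanh(d/2\ell)$ and $\coth(d/2\ell)$ times its value in the local theory. If spin
is conserved, two orderings that contain every string of up to $k$ layers equally
often have excess resistances within a factor $\coth^2(kd/2\ell)$. All these
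constants are optimal. For symmetric, reciprocal layers we also prove that
interleaving raises the resistance, even at saturation. The bounds give a test for
spin-flip scattering that requires no model of the magnetic layers.
\end{abstract}
\pacs{PACS numbers: 75.70.Pa, 72.10.Bg, 73.40.-c}

Much of what is known about spin-dependent scattering at metallic interfaces comes
from the giant magnetoresistance measured with the current perpendicular to the
layers (the CPP mode) \cite{bass}. The data are almost always analyzed with a
local theory, in which each layer has fixed properties whatever its neighbors may
be. Yet the electron mean free path is often comparable to the distance between
the layers. Here we find the largest error that the local theory can make in
Boltzmann transport, and the largest dependence on layer ordering that is possible
without spin flip.

The simplest local theory is the series resistor model. Each spin direction
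carries its own current and meets the sum of the layer resistances, so the order
of the layers is immaterial \cite{zl,vf}. Valet and Fert \cite{vf} added spin
relaxation. Later extensions include non-collinear moments and spin loss at
interfaces \cite{circuit}.

Chiang {\em et al.} \cite{chiang} found that the order does matter. They compared
the `interleaved' configuration $(12)^N$ of two kinds of magnetic layer with the
`separated' configuration $1^N2^N$, and attributed the difference to spin flip in
Permalloy. Bozec {\em et al.} \cite{bozec} observed the effect with Co layers of
two thicknesses and attributed it to a long mean free path. They fitted their
curves by assigning a term $c_{ij}(1-\cos\theta_{ij})^2$ to each pair of
neighboring moments at angle $\theta_{ij}$. This model sets no limit on the
$c_{ij}$. Since all its terms vanish at saturation, it also leaves unexplained
their observation that the interleaved samples have the higher saturated
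resistance.

Tight-binding calculations \cite{sanvito,tsymbal} and numerical solutions of the
Boltzmann equation \cite{butler,shpiro} confirmed that the series resistor model
can fail for particular structures. On the other hand, Eid {\em et al.} \cite{eid}
shortened the mean free path by alloying the spacers and found that the ordering
effect persisted. They proposed spin flip at the Co/Cu interfaces, for which
further evidence followed \cite{dass}. The dispute is reviewed in
Refs.~\cite{bass,bp}. The accuracy of the local theory has been judged from
limiting cases \cite{zl,vf,schep}, from numerical examples \cite{shpiro,penn}, and
from experiment \cite{bp}. We know of no earlier bound that holds for arbitrary
layers.

We obtain such bounds by leaving the magnetic layers unspecified and using only
the fact that they cannot generate power. The stack consists of $L$ magnetic
layers and two contacts, separated by $L+1$ identical non-magnetic spacers of
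thickness $d$. It is laterally uniform on average, and interference between waves
scattered by different magnetic layers is neglected. We work in linear response,
with $e^2/h=1$.

Let $f^+(z)$ and $f^-(z)$ be the deviations from equilibrium of the right- and
left-moving electrons in a spacer. Each consists of a Hermitian $2\times2$ spin
matrix for each of $M$ transverse channels, with states of opposite momenta given
the same label. We treat them as real vectors with scalar product
$f\cdot g=\sum_n{\rm tr}\,f_ng_n$. Let $u$ be the vector whose entries are all
unit matrices, and put $v=(f^++f^-)/2$ and $j=f^+-f^-$. The current and the power
flowing through a plane are
\begin{equation}
I=u\cdot j,\qquad P=v\cdot j={\textstyle\frac12}\left(|f^+|^2-|f^-|^2\right).
\end{equation}

In a spacer with inversion symmetry, the Boltzmann equation has the form
$\pm\,df^\pm/dz=-C_1f^\pm-C_2f^\mp$, with a symmetric, non-negative collision
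operator. With $A=(C_1-C_2)/2$ and $B=2(C_1+C_2)$, it becomes
\begin{equation}
v'=-Aj,\qquad j'=-Bv. \label{boltz}
\end{equation}
The matrix $A$ is positive definite because momentum relaxes. The matrix $B$ is
positive semidefinite, and $Bu=0$ because charge is conserved. The shape of the
Fermi surface is arbitrary, and no relaxation-time approximation is made.

As is usual in transport theory \cite{chandra}, we resolve Eq.~(\ref{boltz}) into
modes. Let the orthogonal matrix $O$ diagonalize $A^{1/2}BA^{1/2}$, with
eigenvalues $\kappa_\alpha^2$, and write $v=A^{1/2}Oy$ and $j=A^{-1/2}Ox$. Then
\begin{equation}
y_\alpha'=-x_\alpha,\qquad x_\alpha'=-\kappa_\alpha^2y_\alpha,\qquad P=y\cdot x.
\label{modes}
\end{equation}
Four modes are called {\em slow}. One is the charge mode, with $\kappa_0=0$ and
eigenvector $A^{-1/2}u/\sqrt\sigma$, where $\sigma=u\cdot A^{-1}u$. It has
$x_0=I/\sqrt\sigma$, so the total Ohmic resistance of the spacers is
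\begin{equation}
R_0=(L+1)d/\sigma .
\end{equation}
The other three describe spin diffusion, and have $\kappa=0$ if the spacer
conserves spin. All remaining modes are called {\em fast}. They carry the memory
of the direction of the electron momentum. We define $\ell$ as the largest decay
length $1/\kappa_\alpha$ of a fast mode.

For isotropic scattering, $\ell$ is at most the ordinary mean free path
$\max v_F\tau$. Indeed, with $\ell_n=|v_{z,n}|\tau$, the matrix $A^{1/2}BA^{1/2}$
is ${\rm diag}(\ell_n^{-2})$ minus a scattering-in term of rank at most four. By
the min-max principle, its fifth smallest eigenvalue is at least
$\min_n\ell_n^{-2}$. The bounds below remain true if $\ell$ is replaced by any
larger length.

A magnetic layer, together with its two interfaces, is described by a linear map
$S$ from the incoming to the outgoing distributions on its two faces. We assume
only that
\begin{equation}
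\|S\|\le1,\qquad S(u,u)=(u,u). \label{passive}
\end{equation}
Any unitary scattering matrix $s$ gives such a map through
$f^{\rm out}_n=\sum_ms_{nm}f^{\rm in}_ms_{nm}^\dagger$, because unitary
conjugation, deletion of off-diagonal blocks, and averaging over disorder cannot
increase the norm. Thus band mismatch, roughness, spin-orbit scattering and
interference within a layer are all allowed. A vector fixed by a contraction is
also fixed by its transpose, so Eq.~(\ref{passive}) implies that $I$ is conserved.
It also implies that $P$ cannot increase across a layer.

A contact at potential $V$ obeys $f^{\rm out}-Vu=S_c(f^{\rm in}-Vu)$ with
$\|S_c\|\le1$. This covers a reservoir ($S_c=0$), an equipotential plane
($S_c=-1$), and incoherent Andreev reflection at a superconductor. The left
contact is at $V$ and the right one at zero. We assume that the transport problem
has a unique solution and a finite resistance $R=V/I$.

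The {\em local theory} is obtained by letting every fast mode that enters a spacer
die out before it reaches the other side. Only Ohm's law and the spin diffusion
equation then connect the layers, and each layer behaves as it would between
infinitely thick spacers. This is Valet-Fert theory, or its extension
\cite{circuit}, with the exact parameters of the isolated layers. We denote its
resistance by $R_{\rm loc}$.

We shall establish four results.

(i) For any layers and contacts, any directions of the moments, and any amount of
spin flip,
\begin{equation}
(R_{\rm loc}-R_0)\tanh\frac{d}{2\ell}\;\le\;R-R_0\;\le\;
(R_{\rm loc}-R_0)\coth\frac{d}{2\ell}. \label{main}
\end{equation}
The factors do not depend on the number of layers. The bound holds separately at
every magnetic field, and so it brackets the whole magnetoresistance curve.

(ii) Suppose that the moments are collinear, so that the two-current description
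with diagonal $f^\pm$ applies, and that the layers and spacers conserve spin. The
contacts may flip spins. Write the stack as a word, with one letter for each kind
of layer and direction of its moment, and one for each contact. Call two orderings
{\em $k$-equivalent} if every string of at most $k$ consecutive letters occurs
equally often in both. Their resistances $R$ and $\tilde R$ then satisfy
\begin{equation}
R-R_0\;\le\;(\tilde R-R_0)\coth^2\frac{kd}{2\ell}. \label{order}
\end{equation}
The case $k=1$ covers every rearrangement of the layers. The case $k=2$ covers the
orderings that a pair model cannot distinguish.

(iii) None of the constants in Eqs.~(\ref{main}) and (\ref{order}) can be
improved, for any $d/\ell$ or $k$. The two extremes are approached by the
interleaved and separated configurations of one set of layers.

(iv) Suppose that each of two kinds of layer is reciprocal, $S=S^T$, and invariant
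under inversion. Spin flip is allowed. Let the stack end on equipotential planes
half a spacer beyond the outer layers. Then, for every $N$, the interleaved and
separated resistances satisfy
\begin{equation}
R_{\rm int}\ge R_{\rm sep}. \label{sign}
\end{equation}
Their exact values per period as $N\to\infty$ are given in Eq.~(\ref{limits}).

The reason for the first two results is simple. Non-local effects are carried by
the fast modes, which retain at most a fraction $\epsilon=e^{-d/\ell}$ of their
amplitude on crossing a spacer. If this fraction were replaced by any complex
number $\zeta$ with $|\zeta|<1$, the stack would still dissipate power. The excess
resistance is therefore an analytic function of $\zeta$ with non-negative real
part, and such a function cannot vary quickly. The use of analyticity and
positivity is borrowed from the theory of composites \cite{bm}, where the variable
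is a ratio of conductivities.

The tool we need is the Schwarz lemma in the following form. Let $G$ be analytic
for $|\zeta|<1$ and real on the real axis, with ${\rm Re}\,G>0$ and
$G=1+O(\zeta^k)$. Then $(G-1)/(G+1)$ has modulus less than one and vanishes to
order $k$, so its modulus is at most $|\zeta|^k$. At $\zeta=\epsilon$ this gives
\begin{equation}
\tanh\frac{kd}{2\ell}=\frac{1-\epsilon^k}{1+\epsilon^k}\le G(\epsilon)\le
\frac{1+\epsilon^k}{1-\epsilon^k}=\coth\frac{kd}{2\ell}. \label{schwarz}
\end{equation}

To prove (i), allow complex distributions, with $P={\rm Re}(\bar v\cdot j)$. For
each fast mode define
\begin{equation}
a_\alpha^\pm={\textstyle\frac12}\left(\kappa_\alpha^{1/2}y_\alpha\pm
\kappa_\alpha^{-1/2}x_\alpha\right).
\end{equation}
By Eq.~(\ref{modes}), $a_\alpha^\pm$ varies as $e^{\mp\kappa_\alpha z}$, and the
mode contributes $|a_\alpha^+|^2-|a_\alpha^-|^2$ to $P$. Put
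$\gamma_\alpha=e^{-\kappa_\alpha d}/\epsilon\le1$. In every spacer $0<z<d$,
replace the propagation of the fast modes by
\begin{equation}
a_\alpha^+(d)=\zeta\gamma_\alpha a_\alpha^+(0),\qquad
a_\alpha^-(0)=\zeta\gamma_\alpha a_\alpha^-(d), \label{deform}
\end{equation}
and leave the slow modes, layers and contacts unchanged. The physical problem is
$\zeta=\epsilon$, and the local theory is $\zeta=0$. For every $\zeta$, the
current $I$ is the same throughout the stack.

The power lost in a spacer is now
\begin{eqnarray}
P(0)-P(d)&=&\sum_{\rm slow}\int_0^d
\left(|x_\alpha|^2+\kappa_\alpha^2|y_\alpha|^2\right)dz\nonumber\\
&&+\sum_{\rm fast}\left(1-|\zeta|^2\gamma_\alpha^2\right)
\left(|a_\alpha^+(0)|^2+|a_\alpha^-(d)|^2\right). \label{loss}
\end{eqnarray}
For $|\zeta|<1$ every term is non-negative, and the charge mode alone gives
$|I|^2d/\sigma$. At the left contact, $\|S_c\|\le1$ implies
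${\rm Re}[(\bar v-Vu)\cdot j]\le0$ for real $V$, that is,
$P\le V\,{\rm Re}\,I$. At the right contact it implies $P\ge0$. Since $P$ does not
increase across a layer,
\begin{equation}
V\,{\rm Re}\,I\;\ge\sum_{\rm spacers}[P(0)-P(d)]\;\ge\;R_0|I|^2. \label{balance}
\end{equation}

The modified problem is a square linear system whose coefficients are affine in
$\zeta$. There are $8M$ unknown amplitudes per spacer, $8M$ equations per layer,
and $4M$ equations per contact. Suppose that a solution with $|\zeta|<1$ has $V=0$
or $I=0$. By Eqs.~(\ref{loss}) and (\ref{balance}) all its fast amplitudes vanish,
so it also solves the physical problem. For $V=0$ it must then be zero, by
uniqueness, and hence the system is nonsingular. For $V\ne0$ we cannot have $I=0$,
because $R$ is finite.

It follows that
\begin{equation}
F(\zeta)=V/I(\zeta)-R_0
\end{equation}
is analytic in the unit disk. It is real for real $\zeta$, and
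Eq.~(\ref{balance}) gives ${\rm Re}\,F\ge0$. By the minimum principle, either $F$
vanishes identically, in which case there is nothing to prove, or
${\rm Re}\,F>0$ throughout. Applying Eq.~(\ref{schwarz}) with $k=1$ to
$G=F/F(0)$ yields Eq.~(\ref{main}). This proves the first result.

For the second result, we show that the coefficient of $\zeta^m$ in $F$ is
determined by strings of at most $m+1$ letters. We may assume that $\|S_c\|<1$ and
that every layer has non-zero total transmission for each spin. Otherwise, replace
$S_c$ by $\eta S_c$ and $S$ by $\eta S+(1-\eta)S_0$, where $S_0$ describes a
transparent layer, and let $\eta\to1$ at the end. The resistance is continuous in
this limit because the physical system is nonsingular.

Each spin now has $M-1$ fast modes and one slow mode. The slow mode contributes
the same potential $\mu$ to every channel and carries the whole current of that
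spin. The pair $J=(J_\uparrow,J_\downarrow)$ is the same in all spacers. We claim
that each layer or contact $i$ obeys linear relations
\begin{equation}
a^{\rm out}=T_ia^{\rm in}+g_iJ,\qquad \Delta\mu=h_ia^{\rm in}+Z_iJ. \label{element}
\end{equation}
Here $a^{\rm in}$ and $a^{\rm out}$ are the fast amplitudes arriving at it and
leaving it, and $\Delta\mu$ is the pair of potential drops across it.

For one spin, the states of a layer form a space of dimension $2M$, while
$a^{\rm in}$ and the current comprise $2M-1$ numbers. If these numbers vanish, the
absorbed power is $-|a^{\rm out}|^2$, which forces $a^{\rm out}=0$. Both faces are
then in equilibrium. The current equals the total transmission times $\Delta\mu$,
so $\Delta\mu=0$. Hence the $2M-1$ numbers fix the state up to a uniform shift of
potential and, by counting dimensions, can be prescribed freely. For a contact,
the states of both spins form a space of dimension $2M$, and $(a^{\rm in},J)$
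comprises $2M$ numbers. If they vanish, the absorbed power must again be zero, and
$\|S_c\|<1$ forces equilibrium with the contact. This proves Eq.~(\ref{element}).

Collect the matrices $T_i$, $g_i$, $h_i$ into block matrices $T$, $g$, $h$. Write
Eq.~(\ref{deform}) as $a^{\rm in}=\zeta\Pi a^{\rm out}$, where $\Pi$ carries each
amplitude across one spacer. Adding all the potential drops gives
$V(1,1)^T=Z(\zeta)J$, where for small $\zeta$
\begin{equation}
Z(\zeta)=2R_0{\bf 1}+\sum_iZ_i+\sum_{m\ge1}\zeta^m\,h\,\Pi\,(T\Pi)^{m-1}g.
\label{walks}
\end{equation}
The first two terms are the series resistor model. The coefficient of $\zeta^m$ is
a sum over walks of $m$ steps between adjacent letters. Such a walk visits a
string of at most $m+1$ consecutive letters, and the sum over the walks that visit
exactly a given string depends only on that string. Two $k$-equivalent orderings
therefore have $Z-\tilde Z=O(\zeta^k)$.

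For $a^{\rm in}=0$, the quantity $J\cdot Z_iJ$ is the absorbed power plus
$|a^{\rm out}|^2$, and so is non-negative. Thus $Z(0)$ is invertible. Since $I/V$
is the sum of the entries of $Z^{-1}$, we obtain $F-\tilde F=O(\zeta^k)$. In
particular $F(0)=\tilde F(0)$, so either both functions vanish identically or both
have positive real part. In the latter case their arguments lie in
$(-\pi/2,\pi/2)$, and so does the argument of $G=(F/\tilde F)^{1/2}$. Also
$G=1+O(\zeta^k)$. Equation~(\ref{schwarz}) now yields Eq.~(\ref{order}). This
proves the second result.

To show that the constants are optimal, take reservoirs as contacts and a spacer
with isotropic, spin-conserving scattering and all $\ell_n=\ell$. Divide the
channels into two equal groups. Let each magnetic layer transmit majority
electrons perfectly in the first group and reflect them specularly in the second,
and do the opposite for minority electrons. Such a layer absorbs no power.

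For unit current of one spin, symmetry gives $j_n=(1\pm w)/M$ in the two groups.
At the face of a layer, $w=1$ if this spin is the majority spin and $w=-1$
otherwise. In the spacer $A=1/(2\ell)$, and $B$ is $2/\ell$ times the projection
orthogonal to the uniform distribution. Equation~(\ref{boltz}) gives
$w''=w/\ell^2$, and the power dissipated in a spacer is
\begin{equation}
\frac{1}{2M\ell}\int_0^d\left(1+w^2+\ell^2w'^2\right)dz
=\frac{d}{2M\ell}+\frac{\ell}{2M}\,\Big[ww'\Big]_0^d .
\end{equation}
The first term is the Ohmic one. The second equals $M^{-1}\tanh(d/2\ell)$ between
parallel moments and $M^{-1}\coth(d/2\ell)$ between antiparallel moments. The two
ends of the stack contribute amounts independent of $N$. The limit $d\to\infty$
shows that an isolated layer has resistance $1/M$ for each spin. With $2N$ layers
and the two spins in parallel, $R_{\rm loc}-R_0=N/M+O(1)$.

Now let the layers of kind 1 point up and those of kind 2 point down. In the
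interleaved configuration all neighbors are antiparallel. In the separated
configuration all pairs but one are parallel. Hence
\begin{eqnarray}
R_{\rm int}-R_0&=&(N/M)\coth(d/2\ell)+O(1),\nonumber\\
R_{\rm sep}-R_0&=&(N/M)\tanh(d/2\ell)+O(1). \label{extreme}
\end{eqnarray}
As $N\to\infty$, these reach both ends of Eq.~(\ref{main}), and also the bound
(\ref{order}) for $k=1$. For general $k$, insert $k-1$ transparent layers, with
their spacers, between successive magnetic layers and next to each contact. The
two orderings become $k$-equivalent, and $d$ is replaced by $kd$ in
Eq.~(\ref{extreme}). This proves the third result. The constants are optimal over
the class of spacers with a given $d/\ell$; a particular metal may admit tighter
ones.

We turn to the sign of the ordering effect. Under the assumptions of (iv), cut the
stack at the mid-planes of the spacers into $2N$ cells. For two solutions $f$ and
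$\tilde f$ within a cell, with left and right faces $l$ and $r$, define
\begin{equation}
E(f,\tilde f)=v_l\cdot\tilde j_l-v_r\cdot\tilde j_r .
\end{equation}
The quantity
$v\cdot\tilde j-\tilde v\cdot j=f^-\cdot\tilde f^+-f^+\cdot\tilde f^-$ is constant
in a spacer because $A$ and $B$ are symmetric. It is unchanged across a layer
because $S$ is symmetric. Therefore $E$ is symmetric. It depends on $\tilde f$
only through the boundary currents, and so the same is true of $f$. The dissipated
power $E(f,f)$ is thus a non-negative quadratic form $W(j_l,j_r)$ on the
admissible pairs, meaning those realized by some solution. Inversion followed by a
change of overall sign gives
\begin{equation}
W(j_l,j_r)=W(j_r,j_l). \label{mirror}
\end{equation}

Thomson's principle for resistor networks \cite{ds} now carries over:
\begin{equation}
R=\min\sum_{i=1}^{2N}W_{(i)}(j_{i-1},j_i). \label{thomson}
\end{equation}
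Here $W_{(i)}$ is $W_1$ or $W_2$ according to the kind of the $i$th cell, and the
minimum is over admissible sequences with $u\cdot j_i=1$. To verify this, write a
trial sequence as the true one plus $\delta j_i$. The true sequence gives $R$. The
cross terms telescope to $2Vu\cdot\delta j_0=0$, and the remainder is
non-negative.

Take the true currents of the interleaved configuration. Its resistance is the sum
of the $N$ terms $W_1(j_{2i-2},j_{2i-1})+W_2(j_{2i-1},j_{2i})$, so for some $i$
this term is at most $R_{\rm int}/N$.

For the separated configuration, place the trial current $j_{2i-1}$ on the central
plane. Alternate $j_{2i-2}$ and $j_{2i-1}$ through the cells of kind 1, and
alternate $j_{2i}$ and $j_{2i-1}$ through the cells of kind 2. By
Eq.~(\ref{mirror}), this sequence is admissible and dissipates $N$ times the
chosen term. Equation~(\ref{thomson}) then gives $R_{\rm sep}\le R_{\rm int}$.

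The size of the difference can be found for long stacks. Assume that the only
solutions in a cell with zero boundary currents are uniform shifts of potential.
If spin is conserved, this assumption and the formulas below apply to each spin
separately. By counting dimensions, every pair with $u\cdot j_l=u\cdot j_r$ is
then admissible. Moreover $W$ is positive definite, since $W=0$ forces $j=0$ in
both half-spacers. With $p=(j_l+j_r)/2$ and $q=(j_l-j_r)/2$, Eq.~(\ref{mirror})
gives
\begin{equation}
W=p\cdot Xp+q\cdot Yq,\qquad X=(1+{\sf r}-{\sf t})(1-{\sf r}+{\sf t})^{-1},
\end{equation}
where ${\sf r}$ and ${\sf t}$ are the reflection and transmission matrices of the
cell. The expression for $X$ follows by sending in distributions $f$ and $-f$ from
the two sides, which gives $j_l=j_r=(1-{\sf r}+{\sf t})f$ and
$v_l=-v_r=(1+{\sf r}-{\sf t})f/2$.

The minimum of $p\cdot Xp$ subject to $u\cdot p=1$ is
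$\rho(X)=1/(u\cdot X^{-1}u)$. For a single kind of cell, this is the superlattice
resistance of Schep {\em et al.} \cite{schep}. For the two configurations,
\begin{equation}
\lim_{N\to\infty}\frac{R_{\rm int}}{N}=\rho(X_1+X_2),\qquad
\lim_{N\to\infty}\frac{R_{\rm sep}}{N}=\rho(X_1)+\rho(X_2). \label{limits}
\end{equation}
For the interleaved stack, a constant trial current gives the upper bound.
Convexity gives the lower bound
$R_{\rm int}/N\ge\bar p_1\cdot X_1\bar p_1+\bar p_2\cdot X_2\bar p_2$, where
$\bar p_1$ and $\bar p_2$ are the averages of $p$ over the two kinds of cell.
These averages are therefore bounded. They differ by $(j_{2N}-j_0)/2N$, which
tends to zero because $|j_i|^2=O(R_{\rm int})=O(N)$. For the separated stack, each
cell dissipates at least its own $\rho$. Using the minimizing current in each half
attains this, apart from a fixed cost at the center. This proves the fourth
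result.

Let $p_1$ and $p_2$ be those minimizing currents. Since $X_1p_1$ and $X_2p_2$ are
multiples of $u$, the difference of the two limits is
\begin{equation}
\min_{u\cdot p=1}\left[(p-p_1)\cdot X_1(p-p_1)+(p-p_2)\cdot X_2(p-p_2)\right].
\end{equation}
It vanishes if and only if the two kinds of layer distribute the current over the
channels in the same way. This is an exact, incoherent form of the mismatch
picture proposed by Sanvito {\em et al.} \cite{sanvito}. No angle between the
moments is needed, so Eq.~(\ref{sign}) gives the sign that Bozec {\em et al.}
observed at saturation. The same sign results whether the mismatch is in momentum
or in spin, and so the sign alone cannot identify the mechanism.

The size of the effect can do so. The samples of Ref.~\cite{bozec} have
$d=200$~\AA\ and a quoted mean free path of about 700~\AA. Taking this for $\ell$,
the factor in Eq.~(\ref{order}) is about 50 for $k=1$, so the bound does not
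exclude non-local scattering there. For an alloyed spacer with, say, $d/\ell=2.5$,
the excess resistances of $k$-equivalent orderings can differ by at most about
39\%, 2.7\% and 0.22\% for $k=1$, 2 and 3. A comparison of interleaved and
separated samples, which are only 1-equivalent, thus leaves considerable room for
non-local scattering even after alloying.

A much stricter comparison is between
\begin{equation}
1^4\,2^4\,1^4\,2^4\qquad{\rm and}\qquad1^6\,2^2\,1^2\,2^6 . \label{test}
\end{equation}
Both words begin with 11 and end with 22. Both contain 111 and 222 four times
each, 112 and 122 twice each, and 221 and 211 once each. They are therefore
3-equivalent. If spin is conserved, their resistances at $d/\ell=2.5$ must agree
to about 0.22\%, in the parallel and in the antiparallel state, whatever the band
structure, interfaces and contacts. The ratios of antiparallel to parallel
resistance, from which the sample area cancels, must agree to about 0.44\%.

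Spin flip can exceed this limit. As an illustration, treat the stack as a uniform
Valet-Fert medium between equipotential contacts. Measure $z$ in layer periods,
and let the medium have resistance $r^*$ per period, spin asymmetry $\beta$, spin
diffusion length $\lambda$, and moment direction $s(z)=\pm1$. The current
polarization $w$ obeys $\lambda^2w''=w-\beta s$, with $w'=0$ at the ends, and
$R=r^*\int_0^{16}(1-\beta sw)\,dz$. Solving for $w$ gives
\begin{equation}
\frac{R}{r^*}=16(1-\beta^2)+4\beta^2\lambda\sum_{a,b=1}^3(-1)^{a+b}\,
\frac{\sinh(z_</\lambda)\sinh[(16-z_>)/\lambda]}{\sinh(16/\lambda)},
\end{equation}
where $z_<$ and $z_>$ are the smaller and larger of the points $z_a$, $z_b$ at
which $s$ reverses. These points are $(4,8,12)$ and $(6,8,10)$ for the two words
in (\ref{test}). For $\lambda=2$ the second term is $9.87\beta^2$ and
$7.19\beta^2$, respectively. With $\beta=0.3$, the antiparallel resistances differ
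by 1.6\%, seven times the largest difference allowed without spin flip.

In conclusion, we have determined the sharp limits of non-local scattering in CPP
Boltzmann transport, for arbitrary magnetic layers and any number of them. The
excess resistance given by the local theory is accurate to 1\% once
$d\ge5.4\,\ell$. If spin is conserved, the neighboring pairs fix the excess
resistance to within a factor $\coth^2(d/\ell)$, so a pair description is
guaranteed for short mean free paths and can fail for long ones. These results do
not decide which mechanism dominates in the existing Co/Cu data. They show that,
for uniformly magnetized collinear layers and incoherent spacers, a violation of
Eq.~(\ref{order}) by the two stacks in (\ref{test}) would establish spin flip
within the multilayer.

\end{document}
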